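# The copying bound of a tree-to-string transduction is computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A top-down tree-to-string transducer is $k$-copying if it processes each input node at most $k$ times. With regular look-ahead, these transducers form a strict hierarchy whose union is the class of MSO tree-to-string transductions. Membership in the union has been known to be decidable since 2003. We show that membership in each level is decidable, so the least copying bound of a transduction can be computed. We also decide whether a transduction has a well-nested implementation, and compute the least copying bound of such an implementation. The algorithms construct optimal transducers. They take elementary time when the transduction is given in copyless bottom-up form.

## 1. Introduction

A syntax-directed translation turns a tree into a string by structural recursion [1]. Its basic resource is the number of times a subtree is processed. Engelfriet, Rozenberg and Slutzki [13] called this number the *copying bound* and proved that it gives a strict hierarchy. With regular look-ahead, the deterministic transducers with a finite bound compute exactly the tree-to-string functions definable in monadic second-order logic (MSO) [11].

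The same parameter appears in grammar theory as the *fan-out* of a linear context-free rewriting system [21]. There it is studied together with *well-nestedness*, which forbids the outputs of two disjoint subtrees to interleave [7, 17].

Both notions describe an implementation, and equivalent implementations may differ in both. We ask for the best implementation of a given function. Engelfriet and Maneth [12] showed how to decide whether some finite copying bound suffices. To our knowledge, no level of the hierarchy was known to be decidable for branching inputs and string outputs. This includes the first level, where one asks for an equivalent linear transducer.

We prove that every level is decidable, with or without well-nestedness. Well-nestedness with an unspecified finite bound is decidable as well.

The starting point is the method of Baschenis, Gauwin, Muscholl and Puppis [4] for one-way definability of two-way word transducers. They show that output which an equivalent machine produces in another order must be periodic. They bound the period by pumping idempotent loops and applying Fine and Wilf's theorem. They then decompose runs so that each periodic block can be emitted by counting.

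In their setting the new order of production is fixed in advance. Here it has to be found, and the choices for different blocks constrain one another throughout the tree. An obstruction may therefore involve unboundedly many non-periodic factors. Pumping a loop cuts and recombines these factors and duplicates whole side subtrees, which can destroy the obstruction. Our main technical step, Proposition 5.1, chooses loops that preserve it.

**Related work.** For tree outputs, Maneth, Seidl and Vu [18] decide whether a top-down transducer is equivalent to a linear one. Equivalence of deterministic top-down tree-to-string transducers is decidable [20].

On monadic inputs, the bottom-up model used below is the non-deterministic version of the streaming string transducer [2]. For such transducers, registers are minimized in [3] when they cannot be concatenated, and in [14] within a prescribed delay of a given machine. Bianchini and Puppis [6] study an algebraic notion of minimality for streaming transducers.

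Besides the method of [4], we borrow the following ideas:

- Origins of output letters come from [8], and their use to describe resources from [9].
- Proposition 4.1 is a tree version of the bounded-delay theorem of Filiot, Jecker, Löding and Winter [14]. We give a direct proof.
- Lemma 5.2 adapts the pumping of skeleton-idempotent loops in [15].
- Lemma 5.3 uses Jacob's argument for pumping rational series [16, 5].

**Overview.** Section 2 fixes the models. Section 3 states the results and gives a roadmap. Sections 4, 5 and 6 prove the three implications of our characterization. Section 7 derives the algorithms.

## 2. Preliminaries

### Words and periods

A number $p\ge1$ is a *period* of $w$ if $w[i]=w[i+p]$ whenever both letters exist. A word with no period $\le N$ is therefore longer than $N$. By Fine and Wilf's theorem, a word with periods $p,q$ and length at least $p+q-1$ has period $\gcd(p,q)$.

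Part (b) of the next lemma is essentially [4, Lemma 4.7].

**Lemma 2.1.**

(a) *If $xy$ and $yz$ have periods $p,q\le\ell$ and $|y|\ge2\ell$, then $xyz$ has period $\gcd(p,q)$.*

(b) *Let $w'$ be obtained from $w$ by inserting powers $x_1^n,\dots,x_s^n$ of non-empty words. If $w'$ has a period $p\le n$, then $w$ and $w'$ have period $\gcd(p,|x_1|,\dots,|x_s|)$.*

*Proof.* Suppose a word has period $p$, and a factor of length at least $p$ has a period dividing $p$. Then the whole word has the latter period. Together with Fine and Wilf's theorem applied to $y$, this gives (a).

For (b), the factor $x_1^n$ has length at least $p+|x_1|-1$, so $w'$ has period $\gcd(p,|x_1|)$. Repeat with $x_2,\dots,x_s$. Finally, deleting a factor whose length is a multiple of a period preserves that period. ∎

### Transducers

Inputs are finite trees over a ranked alphabet with ranks at most $m$, where $m\ge1$. Outputs are words over $\Gamma$. A *context* is a tree with one hole.

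A *top-down transducer* has finitely many states, one of them initial, and a deterministic bottom-up automaton as look-ahead. For each state, input symbol and tuple of look-ahead states of the children, it has at most one rule. The right-hand side is a word made of output letters and calls $q(x_i)$ to children.

The transducer is *$k$-copying* if, on every tree of its domain, every node receives at most $k$ calls. The *copying bound* of a partial function $f$ is the least $k\ge1$ such that a $k$-copying transducer computes $f$, or $\infty$ if there is none.

We mostly use a bottom-up model. A *register transducer* is a non-deterministic bottom-up tree automaton in which each state has a number of registers, its *dimension*. Each transition carries an *update*. The update gives each register of the target state a word made of output letters and registers of the children. Every register of every child occurs exactly once in the update. Final states have dimension one, and the output of a successful run is the content of the root register.

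The dimension of the transducer is the largest dimension of a state. Its *capacity* $C\ge1$ bounds the number of output letters in an update. It is *functional* if each input has at most one output. A run on a context has a composite update, which expresses the registers at the top in terms of those at the hole.

### Routes and disciplines

A node $v$ divides a tree into two *sides*. The *inside* consists of $v$ and its descendants, and the *outside* of all other nodes.

A *route* is a finite sequence of nodes. It has *degree at most $k$* if, for every $v$, its entries inside $v$ form at most $k$ maximal intervals. It is *well-nested* if there are no incomparable nodes $v,v'$ and four entries lying, in this order, inside $v,v',v,v'$. A *walk* is a non-empty route whose consecutive entries are adjacent in the tree.

The *origin* of an output letter is the node whose rule or update produces it. A run with output $z$ thus has an *origin route* $o(1),\dots,o(|z|)$. For a register transducer of dimension $r$, this route has degree at most $r$. A transducer is *well-nested* if all its origin routes are.

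**Definition 2.2.** A *discipline of degree $k$*, where $k\ge1$, is a property $\mathcal P$ of routes satisfying the following conditions.

1. It is MSO-definable from the tree, the order of the entries and the map from entries to nodes.
2. It holds for every one-entry route, and only for routes of degree at most $k$.
3. It is preserved by deleting an entry, by doubling an entry, and by inserting between two consecutive entries a node on the path joining them.

A function is *$\mathcal P$-definable* if it is computed by a register transducer all of whose origin routes satisfy $\mathcal P$.

Let $\mathcal C_k$ be the property of having degree at most $k$. Let $\mathcal W_k$ additionally require well-nestedness. Both are disciplines: for every $v$, an inserted entry lies on the same side of $v$ as one of its neighbours, so it creates neither a new interval nor an interleaving.

### Diagrams

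A *diagram* over a tree is a finite labelled graph whose vertices are placed at nodes. Its *width* is at most $w$ if each node hosts at most $w$ vertices and, for each $v$, at most $w$ edges join the two sides of $v$.

For fixed width and label sets, a diagram can be encoded by a labelling of the tree. Route each graph edge along the tree, number the graph edges using each tree edge, and record the connections at each node. The diagram is MSO-interpretable in its encoding. Further vertices and edges can be encoded on an additional track.

By the equivalence of MSO and tree automata (see [10]), the following operations therefore yield effectively regular sets of encodings: MSO definitions, Boolean operations, and quantification over extensions of bounded width. In particular, the successful runs of a register transducer form such a set, with the output drawn as a path whose letters are placed at their origins.

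**Lemma 2.3.** *Consider a regular set of encoded diagrams, each with a distinguished path labelled by output letters. One can construct a register transducer whose inputs, outputs and origin routes are exactly those given by these paths. If the routes have degree at most $k\ge1$, its dimension is at most $k$.*

*Proof.* The transducer guesses the encoding and checks it with a tree automaton. At a node $v$, it keeps one register for each maximal subpath inside $v$. Its state records the crossing edges attached to the ends of these subpaths. The label of $v$ then determines how to concatenate the children's registers and the letters placed at $v$. An empty path is represented by an empty register at the root. ∎

**Lemma 2.4.** *Let $\mathcal P$ be a discipline of degree $k$. A function is $\mathcal P$-definable if and only if it is computed by a $k$-copying top-down transducer whose origin routes satisfy $\mathcal P$. Both conversions are effective.*

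*Proof.* A register transducer simulates a top-down transducer by guessing the list of calls at each node and keeping one register per call.

Conversely, by Lemma 2.3 we may assume dimension at most $k$. Use as look-ahead the set of states reachable on a subtree, and fix orders on states and transitions. The top-down state $(q,i)$ selects the first transition into $q$ whose source states are reachable at the children, and evaluates its $i$-th register. The initial state selects the first reachable final state. All calls at a node agree on $q$, and each register is called once. ∎

## 3. Minimal copying: overview

**Example 3.1.** Let $a,b,c$ be unary input symbols, and let $|t|_a$ count the $a$-nodes of $t$.

1. The function $t\mapsto a^{|t|_a}b^{|t|_b}$ has copying bound one on monadic trees. The updates are $X\mapsto aX$ and $X\mapsto Xb$.
2. With a binary input symbol, its bound is two. Two disjoint subtrees may each have to contribute both letters, and they cannot each do so in a single interval. The range is $a^*b^*$ in both cases, so the range does not determine the bound.
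3. The obvious update $(X_1Y_1,X_2Y_2)$ at binary nodes is not well-nested. The equivalent update $(X_1Y_1,Y_2X_2)$ is.
4. For $t\mapsto a^{|t|_a}b^{|t|_b}c^{|t|_c}$ no such rearrangement exists. Two subtrees that contribute to all three blocks must interleave.

**Theorem 3.2.** *Let $f$ be given by a top-down transducer, an MSO tree-to-string transduction, or a functional register transducer.*

1. *The copying bound of $f$ is computable.*
2. *It is decidable whether $f$ has a well-nested transducer with a finite copying bound. The least bound of such a transducer is computable.*
3. *Given a discipline $\mathcal P$ and its degree, it is decidable whether $f$ is $\mathcal P$-definable.*

*Witnessing transducers can be constructed. If $f$ is given by a register transducer, the algorithms for 1 and 2 take elementary time.*

There is also a simple lower bound.

**Proposition 3.3.** *Deciding whether a finite-copying top-down transducer is equivalent to a $1$-copying one is EXPTIME-hard.*

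*Proof.* Intersection emptiness for deterministic top-down tree automata is EXPTIME-hard [19]. Given such automata, construct a transducer on trees $\sigma(t,u)$, where $u$ is a monadic word over $\{a,b\}$. It runs every automaton on $t$ without output, and then prints $u\#u$.

If the intersection is empty, so is the function. Otherwise its range is not context-free. The range of a $1$-copying transducer is context-free, since a register transducer of dimension one gives a grammar for it. ∎

### Tilings and plans

Fix a functional register transducer $T$ of dimension $r$ computing $f$, and a discipline $\mathcal P$ of degree $k$.

A *tiling* of a word is a factorization into non-empty *tiles*, each declared *soft* or *rigid*. We enclose soft tiles in round brackets and rigid tiles in square brackets. A *segment* is a rigid tile or a maximal sequence of soft tiles. A *tiled run* is a successful run of $T$ with a tiling of its output.

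**Definition 3.4.** A tiling is *$N$-coarse* if:

- every soft tile has length at least $N$;
- every rigid tile is $xuy$, where $|x|=|y|=N$ and $u$ has no period $\le N$.

Soft tiles are not required to be periodic.

**Definition 3.5.** Assign a walk to each segment of a tiled run. A tile is *displaced at $v$* if one of its letters has its origin on one side of $v$, while the walk of its segment lies entirely on the other side. The assignment is a *plan* if:

1. the concatenation of the walks, in the order of the segments, satisfies $\mathcal P$;
2. at each node, at most $6r$ tiles are displaced.

A plan says where a new transducer should produce each segment. Whether a plan exists does not depend on the output letters.

### Roadmap

**Theorem 3.6.** *One can compute a number $L$ from $T$ and $\mathcal P$ such that the following are equivalent.*

- **(P1)** *$f$ is $\mathcal P$-definable.*
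- **(P2)** *For some $N$, every $N$-coarse tiled run has a plan.*
- **(P3)** *Every $L$-coarse tiled run has a plan.*

We prove (P1) ⇒ (P2) in Section 4, (P2) ⇒ (P3) in Section 5, and (P3) ⇒ (P1) in Section 6.

The number $N$ obtained in Section 4 depends on the unknown equivalent transducer. For instance, an implementation of $\sigma(u,v)\mapsto uv$ may print $vu$ whenever $u$ and $v$ are powers of some fixed, very long word. Section 5 shows that such long periods are never needed.

## 4. Combinatorics of equivalent transducers

Let $T'$ be any register transducer computing $f$. Consider successful runs of $T$ and $T'$ on the same tree, with output $z$ and origin routes $o,o'$. For $0\le j\le|z|$, define the *lag*
$$
\delta_v(j)=\#\{i\le j:o(i)\text{ is inside }v\}-\#\{i\le j:o'(i)\text{ is inside }v\}.
$$
A position $j$ is an *$\ell$-break* if the factor $z[j-\ell,j+\ell]$ exists and has no period $\le\ell$.

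**Proposition 4.1.** *There are $\ell$ and $\Delta$, depending only on $T,T'$, such that $|\delta_v(j)|\le\Delta$ for every node $v$ whenever $j$ is $0$, $|z|$, or an $\ell$-break.*

*Proof.* View the two runs as one tree labelled by pairs of transitions, and split it at $v$ into a subtree and a context. Call either part *fixed* and the other *free*. The two runs factorize the output as
$$
z=\alpha_0x_1\alpha_1\cdots x_a\alpha_a=\beta_0y_1\beta_1\cdots y_b\beta_b.
$$
The $x_i,y_i$ are the words contributed by the fixed part, and the $\alpha_i,\beta_i$ those contributed by the free part. They are register contents at $v$ or the factors between them, and may be empty. The numbers $a,b$ are bounded in terms of the dimensions.

Put $X=x_1\cdots x_a$ and $Y=y_1\cdots y_b$. The numbers $|x_1\cdots x_i|$ and $|y_1\cdots y_i|$, including $0$, are called *boundaries*. Let $W(j)$ and $W'(j)$ count the letters of $X$ and of $Y$, respectively, among the first $j$ positions. Then $|\delta_v(j)|=|W(j)-W'(j)|$.

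*Shrinking the free part.* For $\lambda\ge0$, identify two words if they have the same prefix and the same suffix of length $\lambda$. A shorter word is identified only with itself. This is a congruence of finite index.

The *$\lambda$-signature* of a subtree or context consists of its end states and its two composite updates, with each maximal constant factor replaced by its class. There are finitely many signatures, and they are compatible with substitution. Choose $n_0$ so that each signature that occurs has a representative with fewer than $n_0$ nodes.

If the free part has at least $n_0$ nodes, take a lowest node with at least $n_0$ nodes of that part at or below it. These nodes form a subtree or context of size at most $mn_0+1$. Replace it by a small representative. All other letters stay in the same factors $\alpha_i$ or $\beta_i$.

Iterate this replacement and reverse the resulting sequence. We obtain a *$\lambda$-chain* of pairs of successful runs, with outputs $z_0,\dots,z_e=z$. The $x_i,y_i$ stay unchanged along the chain, as do the classes of the $\alpha_i,\beta_i$. There is a constant $K_\lambda\ge1$ such that, for each transducer:

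- the free part produces at most $K_\lambda$ letters of $z_0$;
- in each step, the absolute changes in the lengths of the free factors sum to at most $K_\lambda$.

For $1\le p\le|X|$, let $q_t(p)$ count the letters of $Y$ that occur in $z_t$ no later than the $p$-th letter of $X$. In one step, each fixed letter moves by at most $K_\lambda$. Hence
$$
|q_0(p)-p|\le K_\lambda,\qquad |q_{t+1}(p)-q_t(p)|\le2K_\lambda. \tag{1}
$$
If $q_t(p)$ is not a boundary, then the $p$-th letter of $X$ and the $q_t(p)$-th letter of $Y$ occupy the same position of $z_t$.

Set $K=K_0$ and $\ell=2K$. The two factorizations of $z_0$ give $\bigl||X|-|Y|\bigr|\le K$, which handles $j=|z|$. The case $j=0$ is trivial. Call an integer *interior* if its distance from every boundary exceeds $5K$.

**Claim.** *If the $p$-th letter of $X$ is at an $\ell$-break $j$ of $z$, and $p$ is interior, then $|W'(j)-p|\le K$. The same holds with the transducers exchanged.*

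Use the $0$-chain. If $q_t(p)$ is constant, (1) proves the claim. Otherwise let $q\ne q'$ be its values just before and after its first change. Both are within $3K$ of $p$. The windows of radius $\ell$ around them therefore lie in a single $y_i$, and the window around $p$ lies in a single $x_i$. Thus
$$
X[p-\ell,p+\ell]=Y[q-\ell,q+\ell]=Y[q'-\ell,q'+\ell].
$$
This word has period $|q-q'|\le\ell$. It is also the window around $j$ in $z$, a contradiction. The claim follows.

*Arbitrary breaks.* Let $j$ be any $\ell$-break. Fix the part that produces it in $T$, so that it holds the $p$-th letter of $X$, where $p=W(j)$.

Use the $\ell$-chain, and write $q_t=q_t(p)$, so $q_e=W'(j)$. Along this chain, the window of radius $\ell$ around any given letter of $X$ or $Y$ is unchanged.

Suppose that some $q=q_t$ is interior, lies strictly between $p$ and $q_e$, and satisfies $|q-p|>K$. The $q$-th letter of $Y$ is at a break of $z_t$. It is therefore at a break $j'$ of $z$. We have $W'(j')=q$, and the claim gives $|W(j')-q|\le K$.

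If $q_e<q<p-K$, then $j'>j$, so $W(j')\ge p>q+K$. If $p+K<q<q_e$, then $j'<j$, so $W(j')\le p<q-K$. Both cases are impossible.

Consequently, every $q_t$ strictly between $p$ and $q_e$ is within $5K$ of a boundary or of $p$. The number of such integers is bounded by a constant $E$. By (1), the sequence $p,q_0,\dots,q_e$ has steps of size at most $2K_\ell$. Hence $|q_e-p|\le2K_\ell(E+1)$. ∎

### From bounded lag to plans

The second assertion below will be used for well-nestedness.

**Proposition 4.2.** *If $f$ is $\mathcal P$-definable, then for some $N$ every $N$-coarse tiled run has a plan. The plan can be chosen so that, for each $v$, all but at most $6r$ segments have their origins and their walk on one and the same side of $v$.*

*Proof.* Let $T'$ witness definability, and take $\ell,\Delta$ from Proposition 4.1. Put $h=2\Delta+1$ and $N=\max(2\ell,8\Delta+3)$. Consider an $N$-coarse tiled run, and a successful run of $T'$ on the same tree.

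Suppose there are $g$ rigid tiles. By Lemma 2.1(a), the central factor $u$ of the $i$-th rigid tile contains an $\ell$-break $j_i$. Put $j_0=0$ and $j_{g+1}=|z|$.

Associate intervals $I_G\subseteq J_G$ of output positions with each segment $G$:

- For the $i$-th rigid tile, let $I_G=(j_i-h,j_i+h]$ and $J_G=(j_{i-1},j_{i+1}]$.
- For a soft segment between $j_i$ and $j_{i+1}$, let $J_G=(j_i,j_{i+1}]$. Obtain $I_G$ by removing the intervals $I$ of the rigid tiles.

The intervals $I_G$ are disjoint, occur in the order of the segments, and have more than $4\Delta$ elements. Also $G\subseteq J_G$. For every side $S$ of a node, Proposition 4.1 gives
$$
\bigl|\#\{j\in J_G:o(j)\in S\}-\#\{j\in J_G:o'(j)\in S\}\bigr|\le2\Delta. \tag{2}
$$

*The walks.* Fix $G$. Call a side *heavy* if it contains $o'(j)$ for more than $2\Delta$ positions $j\in I_G$, and *light* otherwise. Let $H$ be the intersection of the complements of all light sides.

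Each of these complements is heavy and meets every heavy side. Pairwise intersecting connected subsets of a tree have a common node. So $H$ is non-empty and connected, and it meets exactly the heavy sides.

Join the successive nodes $o'(j)$, for $j\in I_G$, by shortest paths. This visits all of $H$, since an unvisited node lies in a side containing none of these origins. Delete the entries outside $H$ and merge immediate repetitions. Since $H$ is connected, the result is a walk with node set $H$. Assign it to $G$.

The concatenation of these walks arises from $o'$ by the operations of Definition 2.2, so it satisfies $\mathcal P$.

*Displaced tiles.* Fix $v$. Call $G$ *mixed* if $o(J_G)$ meets both sides. The route $o$ changes side at most $2r$ times. Each position belongs to $J_G$ for at most two rigid segments and one soft segment. Thus at most $6r$ segments are mixed, of which at most $4r$ are rigid.

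If $G$ is not mixed, then by (2) the side opposite to its origins is light. Its walk and its origins are therefore on the same side. This proves the second assertion, and shows that at most $4r$ rigid tiles are displaced.

Finally, suppose the walk of a soft segment $G$ avoids a side $S$. Then $S$ is light, so $o'(j)\in S$ for at most $2\Delta+2h$ positions of $J_G$. By (2), we have $o(j)\in S$ for at most $4\Delta+2h<N$ such positions. No tile of $G$ has all its origins in $S$. A displaced soft tile must therefore have origins on both sides, and at most $2r$ tiles do. ∎

## 5. The structure of loops in trees

This section proves the following pumping property.

**Proposition 5.1.** *Let $U$ be a register transducer, not necessarily functional, whose outputs are tiled words. One can compute a number $L$, elementary in the size of $U$, such that if some output is $L$-coarse, then for every $N$ some output is $N$-coarse.*

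Until the end of its proof, $r$ and $C$ denote the dimension and capacity of $U$.

We will contract contexts into single nodes. We therefore use *generalized runs*: trees of rank at most $m$, labelled by states of $U$ and arbitrary updates over an arbitrary alphabet, with a final state at the root. Each register must still be used exactly once.

### Idempotent loops

A *loop* is a context of a run with the same state at its top and at its hole. The *skeleton* of a context is its composite update with the constants erased. A skeleton is *idempotent* if it equals its composition with itself. Stacked contexts are written from top to bottom.

**Lemma 5.2.** *Let $e_+,e,e_-$ be three consecutive loops of a generalized run with the same idempotent skeleton. There are words $u_1,\dots,u_s$, called traces, that together contain each symbol produced by $e$ exactly once and have the following properties for $n\ge1$.*

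1. *Replacing $e$ by $e^{n+1}$ inserts the words $u_i^n$ into the output. Each $u_i^n$ lies in a constant factor of the update of $e^{n+1}$.*
2. *Every symbol produced by $e^{n+1}$ lies in an output factor that is produced entirely by $e_+e^{n+1}e_-$ and contains a non-empty inserted word $u_i^n$.*

*Proof.* Let $\kappa$ be the skeleton, and $\sigma_+,\sigma,\sigma_-$ the three updates. Call a register $X$ *persistent* if $\kappa(X)\ne\varepsilon$.

Each register occurs in only one image of $\kappa$. So $\kappa(\kappa(X))=\kappa(X)$ implies that a persistent $X$ occurs in $\kappa(X)$. Comparing lengths shows that the other registers in $\kappa(X)$ are not persistent.

Write $\sigma(X)=\alpha X\beta$. Then $u=\sigma(\alpha)$ and $u'=\sigma(\beta)$ are constants, and
$$
\sigma^{n+1}(X)=u^n\sigma(X)u'^n.
$$
For non-persistent $Y$, we have $\sigma^{n+1}(Y)=\sigma(Y)$. Take as traces the words $u,u'$ for all persistent $X$. Every non-persistent register occurs in exactly one of the words $\alpha,\beta$, so the traces contain each symbol produced by $e$ once. This proves 1.

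Write $\sigma_+(X)=\alpha_+X\beta_+$. The update of $e_+e^{n+1}e_-$ maps $X$ to
$$
\bigl(\sigma(\alpha_+)\,u^n\,\sigma_-(\alpha)\bigr)\ \sigma_-(X)\ \bigl(\sigma_-(\beta)\,u'^n\,\sigma(\beta_+)\bigr).
$$
The bracketed factors are constants. Over all persistent $X$, they contain every symbol produced by $e^{n+1}$. The words $\alpha_+$ and $\alpha$ contain the same registers, so the left factor contains such a symbol only if $u\ne\varepsilon$. The right factor is symmetric. This proves 2. ∎

### Loops that preserve inequations

A *weighted automaton with $d$ states* computes a function $\varphi(w)=\lambda\mu(w)\gamma$. Here $\mu$ is a morphism into the rational $d\times d$ matrices, and $\lambda,\gamma$ are vectors. The bound in the next lemma does not depend on the alphabet or on the matrix entries.

**Lemma 5.3.** *From $d$, $r$ and the number of states of $U$, one can compute $R\ge1$ with the following property. Let $\varphi$ be computed with $d$ states and be non-zero on the output of a generalized run. Let $v_0,\dots,v_R$ be strictly descending nodes of that run.*

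*Then four of these nodes delimit consecutive loops $e_+,e,e_-$ with the same idempotent skeleton, such that $\varphi$ remains non-zero when $e$ is replaced by $e^{n+1}$, for infinitely many $n$.*

*Proof.* Represent register contents $(w_1,\dots,w_a)$ by $\mu(w_1)\otimes\cdots\otimes\mu(w_a)$. This lies in a space of dimension at most $D=d^{2r}$. A context uses each register once, so it acts multilinearly on the matrices and linearly on their tensor product.

For $i<j$, let $M_{ij}$ be the linear map of the context between $v_i$ and $v_j$. Then $M_{ih}=M_{ij}M_{jh}$ for $i<j<h$.

Colour $(i,j)$ by the two states, the skeleton and the rank of $M_{ij}$. Choose $R$ so that Ramsey's theorem gives a monochromatic set of $2^D+3$ indices, and restrict attention to this set. All its states agree, and its common skeleton is idempotent. Call an index *inner* if it is neither the first nor the last.

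Since the ranks agree, the image of $M_{ij}$ depends only on $i$, and its kernel only on $j$. Call them $V_i$ and $Z_j$. Their dimensions are complementary. For inner $j$, the equality of the ranks of $M_{ij}M_{jh}$ and $M_{jh}$ gives $V_j\cap Z_j=0$.

Let $a_i$ and $b_j$ be the exterior products of bases of $V_i$ and $Z_j$. Then $a_i\wedge b_j\ne0$ exactly when $V_i\cap Z_j=0$. Suppose this product vanished for all inner $i<j$. The matrix $(a_i\wedge b_j)$ would be triangular with non-zero diagonal. The $2^D+1$ vectors $a_i$ would then be independent in a space of dimension at most $2^D$, which is impossible.

So there are inner $i<j$ such that $M=M_{ij}$ is invertible on its image. Let $e$ be this context. The first and last indices supply $e_+$ and $e_-$.

The value of $\varphi$ after pumping is $\eta M^n(M\xi)$, for fixed $\eta,\xi$. It is non-zero for $n=0$. For any $n_0\ge1$, the Cayley–Hamilton theorem expresses the identity on the image of $M$ as a linear combination of positive powers of $M^{n_0}$. The value therefore cannot vanish for all $n\ge n_0$. ∎

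### Locating a loop

Given $R$, put
$$
A=C(m+1)^R,\qquad B=R(m+1)A,\qquad L=8C+9mB.
$$

**Lemma 5.4.** *Consider a tree of rank at most $m$ whose nodes have weights in $\{0,\dots,C\}$. Suppose that, for some $s\ge1$, its total weight is at least $sL$ and at most $4s$ nodes are marked. Then there are strictly descending nodes $v_0,\dots,v_R$ such that:*

- *the context between $v_0$ and $v_R$ has no marked node and has weight at most $B$;*
- *each context between $v_i$ and $v_{i+1}$ has positive weight.*

*Proof.* Remove the marked nodes and their least common ancestors, at most $8s$ nodes in total. At most $9ms$ components remain, each a complete subtree or a context. One of them has weight at least $(L-8C)/(9m)=B$.

Suppose this component contains a complete subtree of weight greater than $A$. Follow heaviest children from its root to a leaf. If the heaviest child subtree has weight at most $b$, where $b\ge C$, then the parent subtree has weight at most $(m+1)b$. The subtree weights on this path therefore meet $[0,C]$ and every interval $(C(m+1)^{i-1},C(m+1)^i]$ for $1\le i\le R$. Choose one node for each interval.

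Otherwise the component is a context, since $B>A$. Each node on the path to its hole weighs at most $(m+1)A=B/R$, together with its side subtrees. At least $R$ of these weights are positive. Start at the top and cut below each of the first $R$ positive contributions. ∎

### Making all tiles coarse

*Proof of Proposition 5.1.* We lengthen tiles step by step, using decorations to record which ones are finished. Fix the target $N$.

*Decorations.* Besides $\Gamma$ and the brackets, we use a bar $|$, underlined copies of these symbols, and a symbol $\langle x\rangle$ for each primitive word $x$ with $|x|\le B$. Brackets and bars are called *delimiters*. *Erasure* removes bars and underlining, and replaces $\langle x\rangle$ by $x^{2N}$.

A *margin* is of one of two kinds. A *raw* margin is a non-empty word of underlined letters. A *settled* margin is a word in $\Gamma^*\langle x\rangle\Gamma^*$. Decorated tiles have the forms
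$$
(\,\text{margin}\,)\qquad\text{and}\qquad[\,\text{margin}\mid\text{middle}\mid\text{margin}\,],
$$
where the middle is in $\Gamma^*$. A tile is *open* if it has a raw margin, and *closed* otherwise. Its delimiters must be underlined exactly when it is open.

A closed rigid tile contains two symbols $\langle x\rangle,\langle y\rangle$. Let $g\in\Gamma^*$ be the word between them, with the bars omitted. The tile is *separated* if $xg\ne gy$. A word is *valid* if it is a sequence of decorated tiles in which every closed rigid tile is separated.

*Validity as non-vanishing.* A deterministic automaton of constant size checks the format, since it only inspects the kinds of symbols.

For separation, let $\operatorname{val}$ be the value of a word in base $b=|\Gamma|+1$, with digits $1,\dots,|\Gamma|$. This map is injective. After reading $\langle x\rangle$ and a prefix $g'$ of $g$, maintain the vector
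$$
\bigl(1,\ \operatorname{val}(g'),\ \operatorname{val}(xg')\bigr),
$$
multiplied by the weight accumulated so far. Each letter acts linearly on it. On reading $\langle y\rangle$, pass to
$$
\operatorname{val}(xg)-b^{|y|}\operatorname{val}(g)-\operatorname{val}(y)=\operatorname{val}(xg)-\operatorname{val}(gy).
$$
The final weight is the product of these differences, or zero if the format is wrong.

Thus validity is equivalent to $\varphi\ne0$ for a weighted automaton with an absolute number $d$ of states. Take $R$ from Lemma 5.3 for this $d$, and then $B,L$ as above. There is no circularity, because $d$ depends on neither $B$ nor $N$.

*Invariants.* We maintain a generalized run with the following properties.

- **(I1)** Its erasure is a successful run of $U$ in which some contexts have been contracted to unary nodes.
- **(I2)** Its output is valid.
- **(I3)** Every raw margin has length at least $L$, and each node produces at most $C$ underlined letters of $\Gamma$.
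- **(I4)** The middle of each open rigid tile has no period $\le B$.

Each output symbol corresponds to exactly one occurrence in an update. We can therefore change decorations symbol by symbol.

Start with a run whose output is $L$-coarse. Make the content of each soft tile a raw margin. In each rigid tile, make the first and last $L$ letters raw margins. All tiles are open, and the invariants hold since $L\ge B$.

*One step.* Suppose there are $s\ge1$ open tiles. Mark the nodes producing underlined delimiters, and weight each node by its number of underlined letters of $\Gamma$. Lemmas 5.4 and 5.3 give loops $e_+,e,e_-$ with the following properties:

- None of them produces an underlined delimiter.
- The loop $e$ produces between $1$ and $B$ underlined letters.
- For some $n\ge\max(2N,B)$, replacing $e$ by $e^{n+1}$ gives a valid output.

Perform this replacement and contract $e^{n+1}$ to one node. Invariants (I1) and (I2) hold.

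No trace contains an underlined delimiter. Since the new output is valid, its open tiles are the old ones with $n$-th powers inserted. Raw margins receive only underlined letters. Settled margins and middles of open tiles receive only plain letters. Lemma 2.1(b) preserves (I4).

Consider a raw margin that receives a non-empty power $u^n$. There is at least one, because some trace contains an underlined letter. The trace $u$ consists of underlined letters produced by $e$, so $|u|\le B$. Remove the underlining of the margin. Then replace the prefix $x^{2N}$ of $u^n$ by $\langle x\rangle$, where $x$ is the primitive root of $u$. By Lemma 5.2(1), this replacement takes place within one update. It does not alter the erasure.

Do this once in every such margin, and remove the underlining from the delimiters of tiles that become closed.

A newly closed rigid tile is separated. Indeed, $xg=gy$ would give $g$ the period $|x|\le B$, whereas $g$ contains the middle. So (I2) still holds.

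By Lemma 5.2(2), every raw margin containing a symbol of the contracted node received a non-empty power, and is now settled. The contracted node therefore produces no underlined letter. The remaining raw margins are unchanged as words, so (I3) holds.

*Termination.* Each step decreases the number of raw margins. Eventually all tiles are closed. By (I1), the erasure of the final output is an output of $U$. Its soft tiles have length at least $2N$.

After deleting $N$ letters at each end, a rigid tile still contains $x^Ngy^N$. Suppose this word had a period $\le N$. By Lemma 2.1(b), it would have a period dividing both $|x|$ and $|y|$. Since $x$ and $y$ are primitive, this period would be $|x|=|y|$, giving $xg=gy$. The tile is separated, so this is impossible. The output is $N$-coarse. ∎

### Application to plans

We return to $T$, with its dimension $r$ and capacity $C$.

**Lemma 5.5.** *One can construct a register transducer $U$ whose outputs are exactly the tiled outputs of the tiled runs of $T$ that have no plan.*

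*Proof.* Draw a plan as a second path, formed by concatenating its walks. Link the first entry of each walk to the first letter of its segment.

At most $2k$ edges of this path join the two sides of a node $v$. If a link joins the two sides, then either its walk meets both sides or the first tile of its segment is displaced. So at most $2k+6r$ links do so.

An entry placed at a node is either reached by a step from an adjacent node, or is the end of a link. In the latter case the link leaves the node or ends at one of its at most $C$ letters. The number of entries at a node is therefore bounded too.

Plans are thus extensions of computably bounded width, and Definition 3.5 is expressible in MSO. The tiled runs with no plan form a regular set of encodings. Insert the brackets into the output path, placing them with the first and last letters of their tiles, and apply Lemma 2.3. ∎

The constant $L$ of Theorem 3.6 is the one given by Proposition 5.1 for this $U$. If (P3) fails, then $U$ has an $L$-coarse output. It then has an $N$-coarse output for every $N$, so (P2) fails. This proves (P2) ⇒ (P3).

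## 6. From plans to an equivalent transducer

As with the blocks of [4], an almost periodic segment can be reproduced from its length and a bounded amount of further information.

**Lemma 6.1.** *Every word of length at least $2L$ has an $L$-coarse tiling with tiles shorter than $16L$, such that deleting $8L$ letters at each end of any segment leaves a possibly empty word with a period $\le L$.*

*Proof.* Cut the word into chunks with lengths in $[2L,4L)$. Call four consecutive chunks *broken* if the concatenation of the middle two has no period $\le L$. Choose a maximal family of disjoint broken quadruples as rigid tiles. Make every remaining chunk a soft tile. This tiling is $L$-coarse.

For a segment of at most four chunks, the deletion leaves nothing. In a longer soft segment, no quadruple is broken. By Lemma 2.1(a), the segment without its first and last chunks has a period $\le L$. ∎

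**Proposition 6.2.** *If (P3) holds, then $f$ is $\mathcal P$-definable, and a witnessing transducer can be constructed.*

*Proof.* Consider diagrams with the following components:

1. a successful run of $T$, with output $z$;
2. a second labelled path $z^*$, whose route satisfies $\mathcal P$;
3. factorizations of $z$ and $z^*$ into equally many pieces;
4. edges forming a bijection between the letters of corresponding pieces.

Require corresponding pieces to agree on their first $9L$ and last $8L$ letters, as far as these exist. Require also that they have a common period $\le L$ after $8L$ letters are deleted at each end.

These conditions are MSO-definable. They imply $z^*=z$: corresponding pieces have equal lengths, equal ends, and periodic parts with equal initial periods. It remains to show that every successful run extends to such a diagram of computably bounded width.

If $|z|<2L$, use at most one piece and place all of $z^*$ at the root. Otherwise take the tiling of Lemma 6.1 and a plan for it. The pieces are the segments.

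Consider a segment whose walk has node set $H$. For each of its positions $j$, let $\pi(j)$ be the node of $H$ closest to $o(j)$. In the walk, replace the first occurrence of each node $u$ by $|\pi^{-1}(u)|$ copies, and delete its other occurrences. Label the resulting route with the letters of the segment, in order. Match each position $j$ with a distinct entry placed at $\pi(j)$.

The concatenation of these routes satisfies $\mathcal P$, by Definition 2.2.

Suppose the matching edge of $j$ joins the two sides of $v$. Since $H$ is connected and $\pi(j)$ is its closest node to $o(j)$, all of $H$ lies on the side opposite to $o(j)$. The tile containing $j$ is therefore displaced. Hence at most $6r\cdot16L$ matching edges join the two sides.

It follows that each node hosts at most $C+96(m+1)rL$ letters of $z^*$. At most $2k$ edges of the path $z^*$ join the two sides of any node. The width is thus bounded. Lemma 2.3, applied to $z^*$, gives the required transducer. ∎

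This completes the proof of Theorem 3.6.

## 7. The algorithms and their complexity

To decide well-nestedness without a prescribed degree, we need a bound on the degree that may be required.

**Proposition 7.1.** *Let $f$ be computed by a register transducer of dimension $r$. If $f$ is $\mathcal W_k$-definable for some $k$, then it is $\mathcal W_{13r}$-definable.*

*Proof.* Take the plans given by Proposition 4.2 for $\mathcal W_k$. We shorten each walk.

Suppose a walk goes from $a$ to $b$ and has node set $H$. The new walk follows the path from $a$ to $b$, and explores the other branches of $H$ depth-first. At every node, it takes these branches in the order in which the old walk first visited them. It has the same node set and traverses each edge at most twice. In particular, the displaced tiles are unchanged.

For a node $u$, consider the components of the tree with $u$ removed. The new walk visits them in this order:

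1. the component containing $a$, if $u\ne a$;
2. the components meeting $H$ and containing neither $a$ nor $b$, in their old order of first visit;
3. the component containing $b$, if $u\ne b$.

Up to repetitions, this is a subsequence of the old sequence of components. An interleaving of two incomparable nodes gives an interleaving of two children of their least common ancestor. The replacement therefore preserves well-nestedness of the concatenated route.

Fix $v$. All but at most $6r$ walks lie on the same side as all origins of their segments. Together, those walks form at most $r$ intervals inside $v$. Each remaining walk changes side at most twice, so inserting it adds at most two intervals. The degree is at most $13r$.

Thus (P2) holds for $\mathcal W_{13r}$, and Theorem 3.6 applies. ∎

*Proof of Theorem 3.2.* First let $f$ be given by a register transducer of dimension $r$. Given $\mathcal P$, construct $U$ by Lemma 5.5 and compute $L$.

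The $L$-coarse tiled words form an effectively regular language. We can decide whether $U$ has an output in this language: track the transition relation of a word automaton on each register, and test emptiness of the resulting tree automaton. By Theorem 3.6, $f$ is $\mathcal P$-definable exactly when there is no such output. Proposition 6.2 and Lemma 2.4 construct a witness. This proves item 3.

For item 1, test $\mathcal C_1,\dots,\mathcal C_r$. For item 2, test $\mathcal W_1,\dots,\mathcal W_{13r}$, which suffices by Proposition 7.1.

For these disciplines, all formulas used above have elementary size and a fixed number of quantifier alternations. The widths and the constants of Section 5 are elementary as well. The algorithms therefore take elementary time.

For the other input formats, we use two theorems of Engelfriet and Maneth:

- It is decidable whether a total deterministic macro tree transducer computes an MSO-definable function. If it does, an equivalent MSO transduction can be constructed [12].
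- MSO tree-to-string transductions are effectively equivalent to finite-copying deterministic top-down tree-to-string transducers with regular look-ahead [11].

The domain of a top-down transducer is effectively regular. Extend its function by the empty word outside this domain. With strings encoded as monadic trees, the extension is computed by a total deterministic macro tree transducer.

If the extension is not MSO-definable, the copying bound is $\infty$ and the answers in items 2 and 3 are negative. Otherwise we obtain a finite-copying transducer, restrict it to the original domain, and convert it by Lemma 2.4. ∎

## 8. Conclusions

The least copying bound of a tree-to-string transduction is computable, both in general and among well-nested implementations. Both results follow from one characterization: a discipline can be respected exactly when all sufficiently coarse tiled runs have plans. The periodicity method of [4] explains which parts of the output can be moved. Expressing non-periodicity by inequations, checked in a fixed dimension, makes the required coarseness computable.

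Three questions are not answered here. We do not determine the exact complexity. Our target transducers use regular look-ahead, and the construction gives no optimal bound without it. Finally, our outputs are strings; the corresponding minimization problem for macro tree transducers with branching outputs would need a tree version of tilings.
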